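# Positive-Frequency Kernels Invariant under All Isometries of a Generalized FRW Spacetime

Claude

*Autonomous unpublished manuscript*

*We determine when the massive Klein–Gordon equation on a generalized FRW spacetime has a positive-frequency kernel of Hadamard type invariant under the full isometry group. The scale factor is arbitrary, the sections are only assumed complete, and the kernel is not assumed diagonal in the modes. There are exactly two obstructions, and each excludes mixed states as well. For a periodic scale factor, the kernel exists if and only if the density of states of a Hill operator agrees with its own asymptotic series on the spectrum of the Laplacian. For a flat self-similar universe, it exists if and only if homogeneous solutions decay during expansion. In a closed cyclic universe, the kernel exists and is unique for all masses outside a set of finite measure. Yet, for all but countably many masses, the radii for which it exists form a nowhere dense set.*

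## I. INTRODUCTION

To quantize a free scalar field in a Fock space, one splits the solutions of

$$(\nabla^2+m^2)\Psi=0,\qquad m>0, \tag{1}$$

into positive- and negative-frequency parts. The splitting is encoded in a kernel $D^+(x,y)$, which one would like to share the symmetries of spacetime.

Droz-Vincent [1] studied this requirement for metrics $dt^2-a(t)^2\gamma$ with compact three-dimensional sections. He proved that kernels built mode by mode are invariant under the *connected* isometry group when $a$ is generic, which amounts to $\ddot a/a$ being nonconstant. Each mode retains an arbitrary Bogoliubov transformation. He left aside the exceptional scale factors and the discrete isometries that move the sections.

Several parts of the picture are known from other work. Sánchez [2] analysed the Killing fields of these spacetimes. Gutiérrez and Olea [3] showed that de Sitter space is the only nontrivial complete one with two warped decompositions. Spatially invariant states with the correct short-distance behaviour, now expressed by the Hadamard condition [4,5], are available [6]. So are distinguished Hadamard states on de Sitter space [7] and on universes asymptotic to it [8].

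For periodic $a$, a distinguished splitting was obtained in [9] after excluding unbounded solutions. Parametric resonance has been studied in particular oscillating universes [10], where narrow instability bands may miss a discrete spectrum. A single stable mode has a periodic Gaussian state, and an unstable one has none [11]. To our knowledge, it has not been decided when the whole field has an invariant Hadamard state.

We settle this question for every smooth scale factor, every complete section of dimension at least two, and every positive mass. An invariant Hadamard kernel exists except possibly in two families.

*i) Cyclic universes*, where $a$ is periodic and nonconstant. We give necessary and sufficient conditions for an invariant kernel and for an invariant Hadamard kernel (Proposition 4). With compact sections, and for masses outside a set of finite measure, invariance alone removes the whole Bogoliubov ambiguity of [1] and forces the Hadamard property (Proposition 5). For all but countably many masses, however, an arbitrarily small change of radius destroys every invariant state (Proposition 6).

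*ii) Self-similar universes*, with Euclidean sections and $a(t+T)=\rho\,a(t)$, $\rho\neq1$. One inequality decides existence, and the invariant Hadamard kernel is unique (Proposition 7).

The main tool is Proposition 3. It says that the Floquet kernel minimizes the time-averaged field fluctuation among all periodic states, without any assumption at spatial infinity.

Section II introduces the kernels and describes the isometries. Section III contains the existence theory, and Section IV some comments. Two proofs are deferred to the Appendices.

## II. GENERALIZED FRW SPACETIMES

### II.1 Two-point functions and kernels

Let $I$ be an open interval, $a>0$ a smooth function on $I$, and $(\Sigma,\gamma)$ a connected complete Riemannian manifold of dimension $d\ge2$. Spacetime is $V=I\times\Sigma$, with points $x=(t,\xi)$ and metric

$$g=dt^2-a(t)^2\gamma . \tag{2}$$

Let $\Lambda\ge0$ be the self-adjoint Laplacian of $\Sigma$ and $E$ its spectral resolution. Put $\mathcal D=C_c^\infty(\Sigma,\mathbf R)$ and $\nu_\psi(B)=\|E(B)\psi\|^2$. By finite propagation speed, $\cos(s\sqrt{\Lambda+c})$ preserves $\mathcal D$ for $c\geq 0$ [12].

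A dot means $d/dt$ and a prime means $d/d\eta$, where $d\eta=dt/a$. With $b=a^{(d-1)/2}$, the function $f=b\Psi$ obeys $-f''+qf=\Lambda f$. The reduced equation is therefore

$$-u''+qu=\lambda u,\qquad q=b''/b-m^2a^2 . \tag{3}$$

A solution is *normalized* if $2\,\mathrm{Im}(u\bar u')=1$. We write $\omega=\sqrt\lambda$.

A *two-point function* is a distribution $W(x,y)$ of positive type which solves (1) in each argument and has the canonical commutator as $W(x,y)-W(y,x)$. Equivalently, there is a Hilbert space $\mathcal H$ generated by vectors $X_\psi(\eta)$, smooth in $\eta$, linear and continuous in $\psi\in\mathcal D$, with

$$\langle X_\psi(\eta),X_\varphi(\eta_1)\rangle=b(\eta)b(\eta_1)\iint\psi(\xi)\,W(\eta,\xi;\eta_1,\xi_1)\,\varphi(\xi_1), \tag{4}$$

$$-X_\psi''+qX_\psi=X_{\Lambda\psi},\qquad 2\,\mathrm{Im}\langle X_\psi,X'_\varphi\rangle=(\psi,\varphi)_{L^2}, \tag{5}$$

and with $\langle X_\psi,X_\varphi\rangle$ and $\langle X'_\psi,X'_\varphi\rangle$ real at equal times.

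We call $W$ a *positive-frequency kernel*, or simply a *kernel*, if the vectors $X_\psi(0)+X'_\varphi(0)$ are dense in $\mathcal H$. This says that the associated quasifree state is pure, or that $W$ comes from a complex structure [4]. The kernels $D^+$ of [1] are of this kind whenever they are distributions on $V\times V$.

We call $W$ *invariant* if $W(\Phi x,\Phi y)$ equals $W(x,y)$ for every isometry $\Phi$ preserving time orientation, and equals $W(y,x)$ for every isometry reversing it.

Let $\tau,\tau_1$ be the covariables of $\eta,\eta_1$. We call $W$ *Hadamard* if

$$\mathrm{WF}(W)\subset\{\tau\le0\le\tau_1\}. \tag{6}$$

This is the usual condition [5]. Indeed, the covectors in $\mathrm{WF}(W)$ are null or zero, so (6) makes the wave front sets of $W$ and its transpose disjoint. Each is then one half of that of the commutator. The difference of two Hadamard functions is symmetric and satisfies (6), so it is smooth.

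### II.2 Separation of variables

**Lemma 1.** *Let $u_\lambda$ be a Borel family of normalized solutions, defined $E$-almost everywhere, such that*

$$\int\big(|u_\lambda(0)|^2+|u'_\lambda(0)|^2\big)\,d\nu_\psi<\infty\qquad\text{for all }\psi\in\mathcal D. \tag{7}$$

*Then $X_\psi(\eta)=\bar u_\Lambda(\eta)\psi\in L^2(\Sigma)$ defines a kernel $D_u$, invariant under the isometries of $\Sigma$.*

*Proof.* Replacing $\psi$ by $(1+\Lambda)^N\psi$ inserts any power of $1+\lambda$ in (7). On compact intervals, each derivative of $u_\lambda$ is bounded by its Cauchy data times a polynomial in $\lambda$. Thus $X_\psi$ is smooth. It is continuous in $\psi$ by the closed graph theorem. Relations (5), the reality conditions and spatial invariance are immediate.

For density, let $z\in L^2(\Sigma)$ satisfy

$$\mathrm{Re}\langle z,\bar u_\Lambda(0)\psi\rangle=\mathrm{Re}\langle z,\bar u'_\Lambda(0)\psi\rangle=0\qquad(\psi\in\mathcal D).$$

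Replace $\psi$ by $\cos(s\sqrt\Lambda)\psi$. The cosine transform is injective on finite measures on a half-line, so the same relations hold for $E(B)z$. If the Cauchy data are bounded on $B$, it follows that $u_\Lambda(0)E(B)z$ and $u'_\Lambda(0)E(B)z$ are purely imaginary. The normalization then gives $E(B)z=0$. Hence $z=0$. ∎

For $\chi\in\mathcal D$ put $\mathcal N_\chi(B)=\mathrm{Tr}(\chi E(B)\chi)$. Local elliptic regularity gives $\int(1+\lambda)^{-p}d\mathcal N_\chi<\infty$ for large $p$.

*Definition. A function $F(\lambda)$, possibly taking infinite values, is negligible if*

$$\int(1+\lambda)^N|F|\,d\mathcal N_\chi<\infty\qquad\text{for all }N\text{ and all }\chi\in\mathcal D .$$

Bounded, rapidly decreasing functions are negligible. If $\Sigma$ is compact, with eigenvalues $\lambda_j$, then by Weyl's law $F$ is negligible exactly when the numbers $F(\lambda_j)$ are finite and $O(\lambda_j^{-N})$ for every $N$.

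**Lemma 2.**

*(a) Suppose $F(\eta,\eta_1,\lambda)$ and each of its time derivatives are dominated, locally in time, by negligible functions. Then $F(\eta,\eta_1,\Lambda)$ has a smooth integral kernel on $V\times V$.*

*(b) In Lemma 1, suppose that the part $\lambda<1$ of $D_u$ is smooth and that $\omega^{1/2}e^{i\omega\eta}u_\lambda$ is bounded in $C^\infty$ for $\lambda\ge1$. Then $D_u$ is Hadamard.*

*Proof.* (a) All operators $\chi\Lambda^j(\partial^\alpha F)\Lambda^k\chi$ are of trace class, locally uniformly in time. Every power of the elliptic operator $-\partial_\eta^2-\partial_{\eta_1}^2+\Lambda_\xi+\Lambda_{\xi_1}$ therefore maps the integral kernel into $L^2_{\rm loc}$.

(b) Localize the part $\lambda\geq1$ by product cutoffs in coordinate charts. Its Fourier transform is bounded by

$$C\sup_{\lambda\geq1}|\widehat{\zeta u_\lambda}(\tau)|\ \sup_{\lambda\geq1}|\widehat{\zeta_1\bar u_\lambda}(\tau_1)|,$$

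where $\zeta,\zeta_1$ are time cutoffs. The two transforms are $O((1+|\tau+\omega|)^{-N})$ and $O((1+|\tau_1-\omega|)^{-N})$ for every $N$. This gives (6). ∎

We shall use the standard adiabatic modes for comparison. Define $h_0=1$ and

$$2ih'_{j+1}=h_j''-qh_j,\qquad h_{j+1}(0)=0 .$$

By Borel's lemma, choose a continuous function $\omega_*(\lambda)$, $\lambda\ge0$, with positive real part and $\omega_*\sim\omega+i\sum_jh_j'(0)\omega^{-j}$. Let $v_\lambda$ be the normalized solution with

$$v_\lambda(0)=(2\,\mathrm{Re}\,\omega_*)^{-1/2},\qquad v'_\lambda(0)=-i\omega_*v_\lambda(0).$$

Duhamel's formula, applied to the truncated series, gives

$$v_\lambda\sim(2\,\mathrm{Re}\,\omega_*)^{-1/2}e^{-i\omega\eta}\sum_jh_j(\eta)\,\omega^{-j} \tag{8}$$

locally uniformly, with all derivatives. By Lemmas 1 and 2, $D_v$ is a Hadamard kernel.

If $q$ is even, induction gives $h_j(-\eta)=\overline{h_j(\eta)}$. We can then take $\omega_*$ real, so that $v_\lambda(-\eta)=\overline{v_\lambda(\eta)}$.

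For any normalized solution, $y=|u|^2$ satisfies

$$2yy''-y'^2+4(\lambda-q)y^2=1. \tag{9}$$

This equation has exactly one formal solution in powers of $1/\omega$ with leading term $1/2\omega$. Hence

$$|v_\lambda|^2\sim\frac1{2\sqrt\lambda}\sum_{j\ge0}y_j(\eta)\,\lambda^{-j},\qquad y_0=1,\quad y_1=q/2,\ \dots \tag{10}$$

The $y_j$ are the Gelfand–Dikii polynomials in $q,q',\dots$ [13]. The recursion shows that $y_j$ is $4^{-j}\binom{2j}{j}q^j$ plus terms of lower degree in $q$ and its derivatives.

### II.3 Isometries

We call $V$ *static* if $I=\mathbf R$ and $a$ is constant.

**Proposition 1.** *Unless $V$ is static or is de Sitter space, every isometry has the form*

$$\Phi(t,\xi)=(\epsilon t+T,\,h(\xi)),\qquad a(\epsilon t+T)=\rho\,a(t),\qquad h^*\gamma=\rho^{-2}\gamma, \tag{11}$$

*with $\epsilon=\pm1$ and $\rho>0$. If $\rho\ne1$, then $\epsilon=1$ and $\Sigma$ is Euclidean space.*

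The proof, which is close in spirit to [2,3], is in Appendix 1. Two distinct reflections of $I$ compose to a translation. So, apart from the static and de Sitter cases, there are exactly three types:

- *rigid*: every isometry has $\rho=1$ and acts on $I$ as the identity or as one fixed reflection;
- *cyclic*: $I=\mathbf R$ and $a$ is periodic and nonconstant;
- *self-similar*: $I=\mathbf R$, $\Sigma=\mathbf R^d$, and $a(t+T)=\rho\,a(t)$ for some $T$ and some $\rho\ne1$.

## III. INVARIANT KERNELS

### III.1 Spacetimes without obstruction

The following statement collects essentially known cases.

**Proposition 2.** *Rigid, static and de Sitter spacetimes have an invariant Hadamard kernel for every $m>0$.*

*Proof.* In the rigid case take $D_v$, placing $\eta=0$ at the centre of the reflection if there is one. In de Sitter space take the Euclidean vacuum [7].

In the static case set $a=1$ and take the ground state of $\partial_t$. It is Hadamard by Lemma 2, and invariant under $t\mapsto-t$. An isometry preserving time orientation sends $\partial_t$ to a parallel field $\cosh\beta\,\partial_t+\sinh\beta\,e$, where either $\beta=0$ or $e$ is a parallel unit field on $\Sigma$.

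The momentum $p_e=-i\nabla_e$ commutes with $\Lambda$, and $p_e^2\le\Lambda$. The state is therefore invariant under the new flow, with one-particle generator

$$\cosh\beta\,\sqrt{\Lambda+m^2}\pm\sinh\beta\;p_e\ \ge\ m\,e^{-|\beta|}.$$

A given flow has at most one invariant kernel with strictly positive one-particle generator [14]. The state thus coincides with its image under the isometry. ∎

### III.2 Cyclic universes: a given mode

Let $\ell$ be the least period of $a$ in conformal time. We call $\eta\mapsto\eta+\ell$ *the shift*. Let $M(\lambda)$ be the monodromy matrix of (3), and put $\Delta=\mathrm{tr}\,M$.

A *Floquet mode* is a normalized solution with $u(\eta+\ell)=e^{-i\theta}u(\eta)$ for some real $\theta$. One exists exactly when $|\Delta|<2$ or $M=\pm1$. Define

$$\vartheta(\lambda)=\min\Big\{\int_0^\ell|u|^2d\eta:\ u\text{ a Floquet mode}\Big\}, \tag{12}$$

with $\vartheta=+\infty$ if there is none.

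A matrix description will be useful. Let $s_1,s_2$ be the solutions of (3) with Cauchy data $(1,0)$ and $(0,1)$, and put $\Gamma_{ij}=\int_0^\ell s_is_j\,d\eta$. This matrix is positive definite. Writing $z=(u(0),u'(0))^T$, the map $u\mapsto G=\mathrm{Re}(zz^*)$ identifies normalized solutions, up to phase, with real symmetric matrices $G>0$ of determinant $1/4$. We have $\int_0^\ell|u|^2=\mathrm{tr}(\Gamma G)$, and $u$ is a Floquet mode exactly when $MGM^T=G$.

The minimizer in (12) is unique up to phase. For $|\Delta|<2$ there is only one Floquet mode. For $M=\pm1$, the arithmetic–geometric mean inequality forces $G\propto\Gamma^{-1}$. In Sections III.2–III.4, $u_\lambda$ denotes the minimizer with $u_\lambda(0)>0$.

Where $|\Delta|<2$, a variation of the parameters gives

$$(\bar u\,\delta u'-\bar u'\,\delta u)'=-\delta(\lambda-q)\,|u|^2 .$$

The left side integrates over a period to $-\delta\theta$. Since $\Delta=2\cos\theta$,

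$$\vartheta=\frac{\partial\theta}{\partial\lambda}=\frac{|\partial_\lambda\Delta|}{\sqrt{4-\Delta^2}},\qquad \frac{\partial\theta}{\partial(m^2)}=\int_0^\ell a^2|u_\lambda|^2d\eta>0 . \tag{13}$$

Thus, inside the stability bands, $\vartheta/\pi\ell$ is the density of states of the Hill operator. Finally, let $\vartheta_\infty$ be any bounded Borel function with

$$\vartheta_\infty(\lambda)\sim\frac1{2\sqrt\lambda}\sum_{j\ge0}\lambda^{-j}\int_0^\ell y_j\,d\eta . \tag{14}$$

Two such functions differ by a negligible one.

### III.3 Cyclic universes: sum over modes

A general two-point function may couple different modes and grow at spatial infinity, so the projections $E(B)$ cannot be applied to it. We replace them by projections acting in time.

**Proposition 3.** *If a two-point function is invariant under the shift, then for every $\psi\in\mathcal D$*

$$\int_0^\ell\|X_\psi(\eta)\|^2d\eta\ \ge\ \int\vartheta\,d\nu_\psi . \tag{15}$$

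*Proof. Step 1.* Invariance gives a unitary $U$ on $\mathcal H$ with $X_\psi(\eta+\ell)=UX_\psi(\eta)$. Let $\mathcal K$ be the Hilbert space of functions $Y\in L^2_{\rm loc}(\mathbf R,\mathcal H)$ with $Y(\eta+\ell)=UY(\eta)$, with squared norm $\int_0^\ell\|Y\|^2d\eta$. Translations act unitarily on $\mathcal K$. So $\partial_\eta$ is skew-adjoint, and $L=-\partial_\eta^2+q$ is self-adjoint with $L\ge-c$, where $c=\max|q|$.

By (5), $LX_\psi=X_{\Lambda\psi}$. For $F(\lambda)=\cos(s\sqrt{\lambda+c})$ it follows that

$$X_{F(\Lambda)\psi}=F(L)X_\psi ,$$

because both sides solve $\partial_s^2Y=-(L+c)Y$ with the same initial data.

*Step 2.* For two such cosines $F_1,F_2$, integrate the commutation relation (5) over a period:

$$2\,\mathrm{Im}\big\langle F_1(L)X_\psi,\ \partial_\eta F_2(L)X_\psi\big\rangle_{\mathcal K}=\ell\int F_1F_2\,d\nu_\psi . \tag{16}$$

Both sides are integrals of $F_1$ against finite real measures on $[-c,\infty)$. By injectivity of the cosine transform, $F_1$ may be replaced by the indicator $1_B$ of a bounded interval. Now move $\partial_\eta$ onto $1_B(L)X_\psi$ and repeat the argument for $F_2$. Thus (16) holds with $F_1=F_2=1_B$.

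*Step 3.* Put $\tilde\nu(B)=\|1_B(L)X_\psi\|^2_{\mathcal K}$. Its total mass is the left side of (15). Let $w$ be the density of its absolutely continuous part with respect to $\nu_\psi$. It suffices to prove that $w\ge\vartheta$ holds $\nu_\psi$-almost everywhere.

With $B_\varepsilon=[\lambda-\varepsilon,\lambda+\varepsilon]$, the differentiation theorem for measures gives $\tilde\nu(B_\varepsilon)/\nu_\psi(B_\varepsilon)\to w(\lambda)<\infty$ for $\nu_\psi$-almost every $\lambda$. Fix such a point and set

$$Y_\varepsilon=\nu_\psi(B_\varepsilon)^{-1/2}\,1_{B_\varepsilon}(L)X_\psi .$$

Then, in $\mathcal K$,

$$\|Y_\varepsilon\|^2\to w(\lambda),\qquad\|(L-\lambda)Y_\varepsilon\|\to0,\qquad2\,\mathrm{Im}\langle Y_\varepsilon,Y_\varepsilon'\rangle=\ell .$$

By variation of constants,

$$Y_\varepsilon=s_1Y_\varepsilon(0)+s_2Y'_\varepsilon(0)+o(1)\qquad\text{in }C^1([0,\ell],\mathcal H).$$

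Since $\Gamma>0$, the Gram matrices of the pairs $(Y_\varepsilon(0),Y'_\varepsilon(0))$ are bounded. Let $Q\ge0$ be a limit point. Then

$$\mathrm{tr}(\Gamma Q)=w(\lambda),\qquad \mathrm{Im}\,Q_{12}=\tfrac12,\qquad MQM^T=Q .$$

The last relation holds because $U$ preserves Gram matrices.

Consequently $G=\mathrm{Re}\,Q$ is positive, satisfies $MGM^T=G$, and has $\det G\ge1/4$. The matrix $G_0=G/(2\sqrt{\det G})\le G$ represents a Floquet mode. Hence $\vartheta(\lambda)\le\mathrm{tr}(\Gamma G_0)\le w(\lambda)$. ∎

**Proposition 4.** *Let $V$ be cyclic.*

*(a) An invariant kernel exists if and only if $\int\vartheta\,d\nu_\psi<\infty$ for all $\psi\in\mathcal D$.*

*(b) An invariant Hadamard kernel exists if and only if $\vartheta-\vartheta_\infty$ is negligible.*

*In each case $D_u$ is such a kernel. If the condition in (a) fails, no two-point function is invariant under the shift. If the condition in (b) fails, no Hadamard two-point function is.*

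For compact $\Sigma$, condition (a) says that the numbers $\vartheta(\lambda_j)$ are finite and polynomially bounded. Condition (b) says that they are finite and have the asymptotic expansion (14).

*Proof.* (a) Necessity follows from (15). Conversely, equation (3) and the Sobolev inequality on $[0,\ell]$ give

$$|u_\lambda(0)|^2+|u_\lambda'(0)|^2\le C(1+\lambda)^2\,\vartheta(\lambda),$$

so Lemma 1 applies. The kernel $D_u$ is invariant under the shift and under the isometries of $\Sigma$.

If $a$ is even about $\eta_0$, then $\bar u_\lambda(2\eta_0-\eta)$ is again a minimizer in (12). It equals $u_\lambda$ up to phase, which gives invariance under the reflection. By Proposition 1, these transformations generate the isometry group.

(b) We first compare $u_\lambda$ with $v_\lambda$ by a smooth time average, a device borrowed from the theory of states of low energy [6]. Choose $0\le\zeta\in C_c^\infty(\mathbf R)$ with $\sum_k\zeta(\eta+k\ell)=1$. By (10) we may take $\vartheta_\infty=\int\zeta|v_\lambda|^2d\eta$. Put $r=\int\zeta v_\lambda^2\,d\eta$.

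By (8) and integration by parts, $r$ decreases rapidly. Also $|r|<\vartheta_\infty$ everywhere, since the phase of a normalized solution is strictly monotone. By continuity and (14),

$$\vartheta_\infty-|r|\ge c_0(1+\lambda)^{-1/2}\qquad\text{for some }c_0>0 .$$

Write $u_\lambda=\alpha v_\lambda+\beta\bar v_\lambda$ and $n=|\beta|^2=|\alpha|^2-1$, with $n=\infty$ where $\vartheta=\infty$. As $|u_\lambda|^2$ is periodic,

$$\vartheta=\int\zeta|u_\lambda|^2d\eta=(1+2n)\vartheta_\infty+2\,\mathrm{Re}(\alpha\bar\beta r).$$

Using $2|\alpha\beta|\le1+2n$, we obtain

$$2c_0(1+\lambda)^{-1/2}n-|r|\ \le\ \vartheta-\vartheta_\infty\ \le\ Cn+|r| . \tag{17}$$

So $\vartheta-\vartheta_\infty$ is negligible if and only if $n$ is.

*Sufficiency.* Let $n$ be negligible. Condition (a) holds, because $\nu_\psi\le\|\psi\|^2\mathcal N_\chi$ whenever $\chi\psi=\psi$. The function $\sqrt n$ is also negligible, because $\sqrt n\le(1+\lambda)^pn+(1+\lambda)^{-p}$ for every $p$. Each time derivative of

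$$u_\lambda(\eta)\bar u_\lambda(\eta_1)-v_\lambda(\eta)\bar v_\lambda(\eta_1)$$

is locally bounded by a polynomial in $\lambda$ times $n+\sqrt n$. By Lemma 2(a), $D_u-D_v$ is smooth. Hence $D_u$ is Hadamard.

*Necessity.* Let $W$ be Hadamard and invariant under the shift. Since $W-D_v$ is smooth,

$$\int_0^\ell\|X_\psi\|^2d\eta-\int\vartheta_\infty\,d\nu_\psi=\int\zeta\,\big(\|X_\psi\|^2-\|\bar v_\Lambda\psi\|^2\big)\,d\eta$$

is a quadratic form in $\psi$ with smooth integral kernel. The same is true of $\int|r|\,d\nu_\psi$. Thus (15) and (17) give

$$\int(1+\lambda)^{-1/2}n\,d\nu_\psi\le(\psi,R\psi)$$

for some smooth integral kernel $R$.

Take $\psi=(1+\Lambda)^N(\chi e_j)$, where the $e_j\in\mathcal D$ form an orthonormal basis of $L^2(\Sigma)$, and sum over $j$:

$$\int(1+\lambda)^{2N-1/2}\,n\,d\mathcal N_\chi\le\mathrm{Tr}\big[\chi(1+\Lambda)^NR(1+\Lambda)^N\chi\big].$$

The operator on the right has a smooth, compactly supported kernel, so its trace is finite. Hence $n$ is negligible. ∎

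### III.4 Cyclic universes: dependence on mass and radius

**Proposition 5.** *Let $V$ be cyclic and $\Sigma$ compact. For almost every $m>0$, one of the following holds:*

*i) there is exactly one invariant kernel, and it is Hadamard;*

*ii) there is no invariant two-point function.*

*The set of masses $m\ge m_0$ for which i) fails has measure $O(m_0^{-N})$ for every $N$. In particular, i) holds outside a set of finite measure.*

*Proof.* Put $\mu=m^2$. Appendix 2 proves the following for every $N\geq1$. If $k\ge0$ is an integer and $\lambda+k\ge C_N$, there is a set $\mathcal B_N(\lambda,k)\subset[k,k+1]$, of measure at most $C_N(\lambda+k)^{(1-N)/2}$, such that every other $\mu\in[k,k+1]$ satisfies

$$|\Delta(\lambda)|<2,\qquad|\vartheta(\lambda)-\vartheta_\infty(\lambda)|\le C_{N,\mu}(1+\lambda)^{-N/2}. \tag{18}$$

By Weyl's law, the measures of the sets $\mathcal B_N(\lambda_j,k)$ are summable over $j$ when $N>d+1$. For large $k$ their sum is $O(k^{(d+1-N)/2})$.

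Call $\mu$ *stable* if $|\Delta(\lambda_j)|<2$ for all $j$. Summing over $k$ shows that the masses which are not stable obey the asserted bound. For each $j$, $\Delta(\lambda_j)$ is entire in $\mu$ and not identically $\pm2$. So, with countably many exceptions, a value that is not stable has $|\Delta(\lambda_j)|>2$ for some $j$. Then *ii)* holds by Proposition 4.

By the Borel–Cantelli lemma, almost every $\mu$ satisfies (18), for each $N>d+1$, at all but finitely many $\lambda_j$. By Proposition 4, $D_u$ is therefore an invariant Hadamard kernel for almost every stable $\mu$.

It remains to prove uniqueness. Write $u_j$ and $\theta_j$ for the Floquet mode and angle at $\lambda_j$. By (13), $\theta_j+\theta_k$ is locally strictly increasing in $\mu$. After discarding countably many stable values, we may assume that $\theta_j+\theta_k\notin2\pi\mathbf Z$ for all $j,k$.

Consider any invariant kernel, and a real orthonormal eigenbasis $e_j$ of $\Lambda$. By (5),

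$$X_{e_j}=\bar u_jA_j+u_jB_j,\qquad UA_j=e^{i\theta_j}A_j,\qquad UB_j=e^{-i\theta_j}B_j ,$$

for certain vectors $A_j,B_j$. Hence $A_j\perp B_k$ for all $j,k$. The commutation relations give $\langle A_j,A_k\rangle-\langle B_k,B_j\rangle=\delta_{jk}$, and so

$$\Big\|\sum\bar c_jB_j\Big\|\le\Big\|\sum c_jA_j\Big\| .$$

By the definition of a kernel, finite sums $\sum(c_jA_j+\bar c_jB_j)$ are dense in $\mathcal H$. Approximate $B_k$ by such sums. Their $A$-parts tend to zero by orthogonality, and then so do their $B$-parts. Thus every $B_k$ vanishes, the $A_j$ are orthonormal, and the kernel is $D_u$. ∎

**Proposition 6.** *Let $a$ be periodic and nonconstant. Outside a countable set of masses, which depends only on $a$ and $d$, the following statements hold.*

*(a) If the spectrum of $\Lambda$ contains a half-line, as in Euclidean or hyperbolic space, there is no invariant two-point function.*

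*(b) If $\Sigma$ is compact, the radii $R>0$ for which $dt^2-a^2R^2\gamma$ has an invariant two-point function form a nowhere dense set.*

*Proof.* We use a classical theorem [15]. If a smooth real periodic potential has only finitely many instability intervals $\{|\Delta|>2\}$, it solves a stationary KdV equation. That is, $y_0,\dots,y_p$ are linearly dependent for some $p$.

For $q=b''/b-\mu a^2$, the Gram determinant of $y_0,\dots,y_p$ in $L^2(0,\ell)$ is a polynomial in $\mu$. By the remark after (10), its coefficient of $\mu^{p(p+1)}$ is a nonzero multiple of the Gram determinant of $1,a^2,\dots,a^{2p}$. This is nonzero because $a$ is not constant. Outside a countable set of masses there are therefore infinitely many instability intervals, and they contain points $g_k\to\infty$.

Statement (a) now follows from Proposition 4. For (b), the eigenvalues are $\lambda_j/R^2$. The radii for which one of them lies in an instability interval form an open set. Weyl's law gives $\lambda_{j+1}/\lambda_j\to1$, so for any $R_0$ we can choose $j_k$ with $\lambda_{j_k}/g_k\to R_0^2$. The open set is thus dense. ∎

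*Example.* The countable set can be infinite. Take $d=3$, $a=\mathrm{dn}(\eta,\kappa)$ with $0<\kappa<1$, and hyperbolic space of curvature $-2$. Its spectrum is $[2,\infty)$ and is absolutely continuous. Then

$$q=j(j+1)\kappa^2\,\mathrm{sn}^2\eta-m^2-\kappa^2,\qquad j(j+1)=m^2+2,\quad j>1,$$

is a shifted Lamé potential. For noninteger $j$ it has infinitely many instability intervals [16].

For integer $j$, the band edges of the unshifted potential are the eigenvalues of $J_x^2+\kappa^2J_y^2$ in the representation of spin $j$ [17]. They are at most $j(j+1)$, so the band edges of $q$ lie below $2$. Above them, $|u_\lambda|^2$ is a polynomial in $\lambda$ divided by the square root of another [15], and its convergent expansion must be (10). Hence $\vartheta-\vartheta_\infty$ is negligible.

This universe therefore has an invariant Hadamard kernel exactly for $m^2=4,10,18,28,\dots$

### III.5 Self-similar universes

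Reversing the time orientation if necessary, assume $T>0$ and $\rho>1$. The map $\Phi(t,\xi)=(t+T,\xi/\rho)$ is an isometry, and $H=\dot a/a$ is periodic. The spatial Fourier modes obey

$$\ddot\phi+dH\dot\phi+\big(m^2+|k|^2/a^2\big)\phi=0 . \tag{19}$$

Let $P(t;k)$ propagate $(\phi,\dot\phi)$ from time $0$ to time $t$. Put $P_0=P(T;0)$, so that $\det P_0=\rho^{-d}$.

**Proposition 7.** *If*

$$|\mathrm{tr}\,P_0|<1+\rho^{-d}, \tag{20}$$

*there is exactly one invariant Hadamard two-point function, and it is a kernel. Otherwise there is no invariant two-point function.*

*Proof.* Condition (20) says that both eigenvalues of $P_0$ have modulus less than one. Assume it first. We claim that, for some $\delta>0$ and some $p$,

$$\|P(t;k)\|\le C(1+|k|)^p\,e^{-\delta t},\qquad t\ge0 . \tag{21}$$

Let $t_k=nT$, where $n\ge0$ is the least integer with $\rho^n\ge|k|$. The energy $\dot\phi^2+(m^2+|k|^2/a^2)\phi^2$ of a real solution has logarithmic derivative at most $2d\max|H|$. Growth on $[0,t_k]$ is therefore polynomial in $|k|$. Afterwards, $\int_{t_k}^\infty|k|^2a^{-2}dt$ is bounded independently of $k$. Gronwall's lemma, comparing with $k=0$, bounds the propagator from $t_k$ to $t$ by $Ce^{-\delta(t-t_k)}$. This proves (21).

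*Existence.* Take $\eta=-\int_t^\infty dt/a$; Lemma 1 may be used with any initial time. Then $q(\eta/\rho)=\rho^2q(\eta)$, so $q^{(j)}=O(|\eta|^{-2-j})$. For $\omega>0$, the Volterra equation

$$h(\eta)=1+\int_0^\infty\frac{e^{2i\omega s}-1}{2i\omega}\,(qh)(\eta-s)\,ds$$

gives the unique solution $u=(2\omega)^{-1/2}e^{-i\omega\eta}h$ of (3) with $h\to1$ at $-\infty$. This is the usual Bunch–Davies prescription [7,8], and $u$ is normalized. Differentiating under the integral shows inductively that $h$ is bounded in $C^\infty$ for $\omega\ge1$.

Put $\phi_k=u/b$ with $\omega=|k|$. Uniqueness of $u$ gives

$$\phi_{k/\rho}(t)=\rho^{d/2}\phi_k(t+T). \tag{22}$$

With $B=\{1\le|k|<\rho\}$, equations (21) and (22) yield

$$\int_{|k|<1}\big(|\phi_k|^2+|\dot\phi_k|^2\big)(0)\,dk=\sum_{n\ge1}\int_B\big(|\phi_k|^2+|\dot\phi_k|^2\big)(nT)\,dk<\infty .$$

By Lemmas 1 and 2,

$$(2\pi)^{-d}\int\phi_k(t)\,\bar\phi_k(t_1)\,e^{ik(\xi-\xi_1)}\,dk$$

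is a Hadamard kernel. It is invariant under Euclidean motions. It is also invariant under every dilation in (11), since (22) holds for each admissible pair $(T,\rho)$. No isometry reverses time, because $a$ tends to $0$ at one end and to $\infty$ at the other.

*Uniqueness.* The difference $R$ of two invariant Hadamard functions is a smooth bisolution with $R(x,y)=R(\Phi^nx,\Phi^ny)$. Conformal time is bounded above, so the pasts of $\Phi^nx$ and $\Phi^ny$, $n\ge0$, meet $t=0$ inside a fixed ball. We may cut off the Cauchy data of $R$ outside this ball. Their Fourier transforms then decrease rapidly, and (21) gives $R(\Phi^nx,\Phi^ny)\to0$. Hence $R=0$.

*Necessity.* Let $W$ be any invariant two-point function. By the Bochner–Schwartz theorem, its Cauchy data at time $t$ are the Fourier transform of a positive, locally finite, $2\times2$ matrix measure $S_t(dk)$. The wave equation gives $S_t=P(t;k)\,S_0\,P(t;k)^T$.

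Invariance under $\xi\mapsto-\xi$ and the commutation relation make $\mathrm{Im}(S_0)_{12}$ a nonzero multiple of $dk$. So the density of the absolutely continuous part of $\mathrm{Re}\,S_0$ is positive definite almost everywhere. Invariance under $\Phi$ gives $S_{nT}(B)=S_0(\rho^{-n}B)$, whence $\sum_{n\ge0}\mathrm{tr}\,S_{nT}(B)<\infty$. It follows that $P(nT;k)\to0$ for almost every $k\in B$.

Suppose (20) fails. Then $P_0$ has real eigenvalues $z_1,z_2$ with $|z_1|\ge1>|z_2|$. In a suitable norm, all powers of $P_0/z_1$ have norm one. The propagator over the $n$-th period is $P_0+\varepsilon_n$, with $\|\varepsilon_n\|=O(\rho^{-2n})$. The product of the matrices $(P_0+\varepsilon_n)/z_1$ over $n_0\le n\le n_1$ therefore differs from a power of $P_0/z_1$ by at most

$$\exp\Big(\sum_{n\ge n_0}\|\varepsilon_n\|\Big)-1,$$

which is less than $1/2$ for large $n_0$. The earlier factors are invertible, so $P(nT;k)$ cannot tend to zero. This is a contradiction. ∎

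Both alternatives occur. If $\dot a\ge0$, the energy of a nonzero homogeneous solution strictly decreases over a period, so (20) holds for every mass.

For the other alternative, let $a_0$ be periodic and nonconstant. At $k=0$, the substitution $f=a_0^{d/2}\phi$ turns (19) into a Hill equation with spectral parameter $m^2$, nonconstant potential and lowest band edge $0$. By Borg's theorem [16], it is unstable for an interval of positive masses. For such a mass, (20) fails for $a=e^{\varepsilon t}a_0$ with small $\varepsilon>0$.

Propositions 1, 2, 4 and 7 together give the main result.

**Theorem.** *Let $V$ be any spacetime (2) with complete connected sections of dimension $d\ge2$, and let $m>0$. The following are equivalent.*

1. *There is a Hadamard two-point function invariant under all isometries of $V$.*
2. *There is a Hadamard positive-frequency kernel invariant under all isometries of $V$.*
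3. *Either $V$ is neither cyclic nor self-similar, or it is cyclic and $\vartheta-\vartheta_\infty$ is negligible, or it is self-similar and (20) holds.*

## IV. CONCLUSION

For generic scale factors, the connected isometries place no restriction on the mode functions, which led [1] to regard their choice as a gauge freedom. Discrete isometries that translate time change this conclusion. In a closed cyclic universe, for almost every mass, they either exclude every state or select a single kernel, which is then Hadamard.

These two outcomes are finely interlaced. At fixed radius, the kernel exists for all masses outside a set of finite measure. Nevertheless, the proof of Proposition 6 shows that it fails to exist on an open dense subset of the quadrant of masses and radii.

We have not treated $m=0$ or $d=1$, where zero modes and the coverings of de Sitter space need a separate discussion. Nor have we decided whether condition (a) of Proposition 4 can hold while (b) fails. For compact sections, Proposition 5 confines this possibility to a null set of masses.

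## APPENDIX 1. Proof of Proposition 1

We first show that an isometry $\Phi$ maps $\partial_t$ to $\pm\partial_t$.

The suprema of the lengths of causal curves ending and starting at $(t,\xi)$ are $t-\inf I$ and $\sup I-t$. An isometry preserves or exchanges these two functions. If $I\ne\mathbf R$, one of them is finite and the claim follows.

Let $I=\mathbf R$. Put $Z=a\,\partial_t$, $f=\dot a$ and $\kappa=\ddot a/a$. Then

$$\nabla_XZ=fX,\qquad df=\kappa Z^\flat,\qquad R(X,Y)Z=\kappa\,\big(Z^\flat(X)Y-Z^\flat(Y)X\big). \tag{A1}$$

The images $\tilde Z,\tilde f,\tilde\kappa$ under $\Phi$ satisfy the same equations. Let $O$ be the open set where $Z$ and $\tilde Z$ are independent, and suppose it is not empty. Along a line $\xi=\mathrm{const}$, the component of $\tilde Z$ orthogonal to $\partial_t$ is parallel, by (A1). So $O$ is a union of whole lines.

The identity $g(R(X,Y)Z,\tilde Z)=-g(R(X,Y)\tilde Z,Z)$ gives

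$$(\kappa-\tilde\kappa)\,Z^\flat\wedge\tilde Z^\flat=0 .$$

On $O$ we thus have $\kappa=\tilde\kappa$. There $d\kappa$ is proportional both to $Z^\flat$ and to $\tilde Z^\flat$, so it vanishes. Hence $\kappa$ is constant on $\mathbf R$. A positive solution of $\ddot a=\kappa a$ on $\mathbf R$ is a constant, an exponential, or a multiple of $\cosh\sqrt\kappa\,(t-t_0)$ with $\kappa>0$.

- A constant gives the static case.
- For an exponential, timelike geodesics obey $(dt/ds)^2=1+p^2/a^2$, with $p$ the conserved momentum. They are complete only if $p=0$. So $\Phi$ permutes the lines $\xi=\mathrm{const}$, contrary to $O\neq\emptyset$.
- In the last case the section $t=t_0$ is totally geodesic, with metric $\gamma_0=a(t_0)^2\gamma$. It meets $O$, so the restriction of $\tilde f$ to it is nonconstant. By (A1), this restriction satisfies $\mathrm{Hess}\,\tilde f=-\kappa\tilde f\gamma_0$. By Obata's theorem [18], a complete manifold carrying such a function is the sphere of curvature $\kappa$. Thus $V$ is de Sitter space.

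Outside the static and de Sitter cases, $O$ is therefore empty and the claim holds. It follows that $\Phi=(\epsilon t+T,h(\xi))$, and the isometry condition separates into (11). If $\epsilon=-1$, evaluation at $t=T/2$ gives $\rho=1$.

If $\rho\ne1$, then $h$ or $h^{-1}$ is a contracting homothety of $\Sigma$, and has a fixed point by completeness. Its iterates carry each compact set into a small ball about that point, while multiplying sectional curvatures by unbounded factors. So $\Sigma$ is flat and simply connected, that is, Euclidean. ∎

## APPENDIX 2. Proof of (18)

Put $\sigma^2=\lambda+\mu$ and $s=\mu/\sigma^2\in[0,1]$. Equation (3) becomes

$$u''+(\sigma^2p_s-b''/b)\,u=0,\qquad p_s=1-s+sa^2,$$

where $p_s$ is positive uniformly in $s$. For a positive function $\Omega$, the function $w=(2\Omega)^{-1/2}\exp(-i\int_0^\eta\Omega)$ solves

$$w''+\Big(\Omega^2+\frac{\Omega''}{2\Omega}-\frac{3\Omega'^2}{4\Omega^2}\Big)w=0 . \tag{A2}$$

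Take $\Omega=\sum_{j=0}^N\sigma^{1-2j}\Omega_j(\eta,s)$ with $\Omega_0=\sqrt{p_s}$. Determine the $\Omega_j$ recursively so that the coefficient in (A2) equals $\sigma^2p_s-b''/b+O(\sigma^{-2N})$. Each step divides only by $2\Omega_0$, so the $\Omega_j$ are smooth in $(\eta,s)$ and periodic in $\eta$.

Let $\Theta=\int_0^\ell\Omega\,d\eta$. By variation of constants, the monodromy in the basis formed by the Cauchy data of $w,\bar w$ is

$$\begin{pmatrix}A&\bar B\\ B&\bar A\end{pmatrix},\qquad A=e^{-i\Theta}+O(\sigma^{-2N}),\quad B=O(\sigma^{-2N}),\quad|A|^2-|B|^2=1, \tag{A3}$$

uniformly in $s$. Moreover,

$$\frac{\partial\Theta}{\partial\mu}=\int_0^\ell\frac{a^2\,d\eta}{2\sigma\sqrt{p_s}}+O(\sigma^{-3})$$

lies between two positive multiples of $1/\sigma$ when $\sigma$ is large. Consequently the set

$$\mathcal B_N(\lambda,k)=\big\{\mu\in[k,k+1]:\ |\sin\Theta|<(\lambda+k)^{-N/2}\big\}$$

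has measure $O\big((\lambda+k)^{(1-N)/2}\big)$.

Outside this set, and for large $\sigma$, we have $|\mathrm{Im}\,A|\ge\sigma^{-N}/2$. Hence

$$1-\Delta^2/4=(\mathrm{Im}\,A)^2-|B|^2>0 .$$

Take the eigenvalue $z$ of (A3) whose imaginary part has the sign of $\mathrm{Im}\,A$. Its eigenvector $(\alpha,\beta)$ satisfies

$$|\beta/\alpha|=\frac{|B|}{|z-\bar A|}\le\frac{|B|}{|\mathrm{Im}\,A|}=O(\sigma^{-N}).$$

After normalization it gives the Floquet mode, and therefore

$$\vartheta(\lambda)=\int_0^\ell\frac{d\eta}{2\Omega}+O(\sigma^{-N}).$$

Finally fix $\mu$ and let $\lambda\to\infty$. The function $1/2\Omega$ has an expansion in the powers $\lambda^{-j-1/2}$, and by (A2) it satisfies (9) up to $O(\lambda^{-N-1})$. Its expansion thus agrees with (10) through $j=N$. Comparison with (14) gives (18). ∎

## Notes and References

1. Ph. Droz-Vincent, *Invariance of Positive-Frequency Kernels in Generalized FRW Spacetimes*, arXiv preprint (January 1998).
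2. M. Sánchez, J. Geom. Phys. **31**, 1 (1999).
3. M. Gutiérrez and B. Olea, *Global decomposition of a Lorentzian manifold as a Generalized Robertson-Walker space*, arXiv:math/0701067.
4. B. S. Kay and R. M. Wald, Phys. Rep. **207**, 49 (1991). One-particle structures and purity are treated in their Appendix A.
5. M. J. Radzikowski, Commun. Math. Phys. **179**, 529 (1996); A. Strohmaier, R. Verch and M. Wollenberg, J. Math. Phys. **43**, 5514 (2002).
6. For adiabatic states, see C. Lüders and J. E. Roberts, Commun. Math. Phys. **134**, 29 (1990). For states of low energy, see H. Olbermann, Class. Quantum Grav. **24**, 5011 (2007), and M. Brum and K. Them, Class. Quantum Grav. **30**, 235035 (2013).
7. N. A. Chernikov and E. A. Tagirov, Ann. Inst. H. Poincaré A **9**, 109 (1968); B. Allen, Phys. Rev. D **32**, 3136 (1985); J. Bros and U. Moschella, Rev. Math. Phys. **8**, 327 (1996).
8. C. Dappiaggi, V. Moretti and N. Pinamonti, arXiv:0812.4033. The uniqueness argument in Proposition 7 is a form of the cosmic no-hair mechanism familiar in de Sitter space. Discrete scale invariance in inflation is discussed by S. R. Behbahani, A. Dymarsky, M. Mirbabayi and L. Senatore, JCAP **12** (2012) 036.
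9. Ph. Droz-Vincent, Lett. Math. Phys. **36**, 277 (1996), as described in [1].
10. P. W. Graham, B. Horn, S. Rajendran and G. Torroba, arXiv:1405.0282; A. T. Mithani and A. Vilenkin, arXiv:1403.0818.
11. T. Damour and A. Vilenkin, arXiv:1907.04029.
12. P. R. Chernoff, J. Funct. Anal. **12**, 401 (1973).
13. I. M. Gelfand and L. A. Dikii, Russian Math. Surveys **30**:5, 77 (1975).
14. B. S. Kay, J. Math. Phys. **20**, 1712 (1979).
15. H. Flaschka, Arch. Rational Mech. Anal. **59**, 293 (1975). For a survey of finite-gap theory, including the product formula for Floquet solutions, see F. Gesztesy and R. Weikard, arXiv:solv-int/9809005.
16. W. Magnus and S. Winkler, *Hill's Equation*, Interscience (1966). We use Ince's theorem that the Lamé potential is finite-gap only for integer $j$, and Borg's theorem that a real periodic potential with no bounded instability interval is constant.
17. Y. Alhassid, F. Gürsey and F. Iachello, Phys. Rev. Lett. **50**, 873 (1983); H. Li, D. Kusnezov and F. Iachello, arXiv:solv-int/9912006.
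18. M. Obata, J. Math. Soc. Japan **14**, 333 (1962).
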